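# Local restoration of two-mode squeezing in the presence of 50% optical loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-mode squeezing degraded by 50% loss can be restored by feeding the loss ports with a second entangled pair, as proposed by Olivares and Paris and observed by Bloomer, Pysher and Pfister. We show theoretically that this nonlocal resource is unnecessary. With independent non-Gaussian ancillas, local encoding and decoding, and no communication, any amount of squeezing is recovered to any accuracy. Existing grid-state schemes fail at exactly this loss. With $N$ photons, a single balanced beamsplitter transmits an unknown qubit with error $O(N^{-1/5}\ln N)$, and no scheme does better than order $N^{-1/2}$. Its quantum capacity grows as $\log N$, with a coefficient between $1/8$ and $7/16$. Exact restoration is impossible at 50% loss, but possible with finite energy at every other rational transmissivity.

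## 1. Introduction

Optical loss limits every use of squeezed and entangled light, because the lost beam carries away information about the signal. It helps to recall first why a loss of one half is special. A beamsplitter of transmissivity $0<\eta<1$ mixes a signal mode $a$ with an ancilla mode $b$:

$$c=\sqrt\eta\,a-\sqrt{1-\eta}\,b,\qquad d=\sqrt{1-\eta}\,a+\sqrt\eta\,b. \tag{1}$$

Mode $c$ is received and mode $d$ is lost for good. For independent input states $\rho$ and $\sigma$, the symmetrically ordered characteristic functions of the outputs are

$$\chi_c(\xi)=\chi_\rho(\sqrt\eta\,\xi)\,\chi_\sigma(-\sqrt{1-\eta}\,\xi),\qquad \chi_d(\xi)=\chi_\rho(\sqrt{1-\eta}\,\xi)\,\chi_\sigma(\sqrt\eta\,\xi). \tag{2}$$

At $\eta=1/2$ they differ only by an inversion of the ancilla's phase space. Any advantage of the received beam must then come from the distinction between a difference and a sum.

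### 1.1. Model system

In the scheme of Olivares and Paris [1], each beam of an Einstein-Podolsky-Rosen (EPR) pair with squeezing parameter $r$ crosses a balanced beamsplitter. A second EPR pair, of parameter $s$, enters the two free ports. Bloomer, Pysher and Pfister [2] demonstrated the effect and found an output noise of $(e^{-2r}+e^{-2s})/2$ relative to shot noise. Full restoration thus uses up a nonlocal resource as good as the state being protected, and the scheme is specific to EPR states.

We instead prepare each ancilla locally, a setting known as passive environment assistance [3]. The closest results are the following.

- Lami, Plenio, Giovannetti and Holevo [4] showed that inversion-symmetric ancillas give zero quantum capacity at $\eta=1/2$, whereas a superposition of zero and one photon gives a small positive capacity.
- Wang and Jiang [5] obtained perfect transmission with ideal, non-normalizable Gottesman-Kitaev-Preskill (GKP) states [6]. For rational $\eta$, their number of transmitted levels is the denominator of $\eta/(1-\eta)$. At $\eta=1/2$ this is one, and nothing is sent.
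- Voss, Li, Wang and Jiang [7] studied Fock, cat and comb ancillas. Their comb analysis assumes that the received teeth do not coincide, which fails at $\eta=1/2$.

Entanglement shared between ancilla and receiver also helps [8], but is not allowed here. To our knowledge, neither an arbitrarily faithful qubit nor an unbounded capacity has been obtained at the loss used in [2].

### 1.2. Proposed setup

The sender encodes a $D$-level system into $n$ signal modes, each of which crosses a beamsplitter. The $n$ ancilla modes are in any joint state independent of all other systems. The receiver decodes from the modes $c$ alone. Encoder and decoder are arbitrary channels, and there is no classical communication.

The error is $\varepsilon=1-F$, where $F$ is the fidelity with which a maximally entangled state with a reference $R$ is preserved. A scheme uses $N$ photons if the encoded signal and the ancilla each have mean photon number at most $nN$. Let $\varepsilon_D(N)$ be the infimum of the error for $n=1$. Let $Q(N)$ be the capacity, in qubits per mode, for $n\to\infty$ and $\varepsilon\to0$. We prove four statements.

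**(A)** At $\eta=1/2$, for a constant $C$ and all large $N$,

$$\frac{1}{221\sqrt{N+1}}\le\varepsilon_2(N)\le \frac{C\ln N}{N^{1/5}}. \tag{3}$$

**(B)** At $\eta=1/2$, for all large $N$,

$$\tfrac18\log_2N\le Q(N)\le\tfrac7{16}\log_2[2e(N+1)]. \tag{4}$$

The lower rate needs only one beamsplitter use: $\varepsilon_D(N)\to0$ as $N\to\infty$, uniformly for $D\le N^{1/8}$.

**(C)** With 50% loss on both beams of an EPR pair, independent local ancillas bring both squeezed variances arbitrarily close to $e^{-2r}$, for any $r$.

**(D)** If $\eta/(1-\eta)=m_1/m_2$ in lowest terms, one mode transmits $m_1m_2$ levels with $\varepsilon=0$ and finite energy. At $\eta=1/2$, every scheme with $D\ge2$ has $\varepsilon>0$.

## 2. Theory

We take $\eta=1/2$ until section 3.5. Quadratures obey $[x,p]=i$, and von Neumann entropies $S$ are in nats.

### 2.1. Purities of the two outputs

Equation (2) remains valid when $\rho$ is replaced by any trace-class operator. Since $\sigma$ is Hermitian, $|\chi_\sigma(-\xi)|=|\chi_\sigma(\xi)|$. By Plancherel's theorem, the two output operators therefore have equal Hilbert-Schmidt norms. Applying this to $\rho_a$ and to each block $\langle j|\rho_{Ra}|j'\rangle$ gives

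$$\mathrm{Tr}\,\rho_c^2=\mathrm{Tr}\,\rho_d^2,\qquad \mathrm{Tr}\,\rho_{Rc}^2=\mathrm{Tr}\,\rho_{Rd}^2. \tag{5}$$

These identities put a floor under the error. For a vector $\Theta$ with reduced operator $\rho_Z$ on a subsystem $Z$, let $\|\Theta\|_Z=(\mathrm{Tr}\,\rho_Z^2)^{1/4}$. This is the Schatten 4-norm of $\Theta$ regarded as an operator between $Z$ and the rest. It obeys the triangle inequality and is at most $\|\Theta\|$.

Purify all states, and dilate the decoder to an isometry $c\to OG$, where $O$ is its output. The final state is $\Psi=\Psi_0+\Psi_1$. Here $\Psi_0$ is the target state of $RO$ times a vector of the remaining systems, and $\|\Psi_1\|=\sqrt\varepsilon$. The product form implies

$$\|\Psi_0\|_{ROG}=D^{1/4}\|\Psi_0\|_{OG},\qquad \|\Psi_0\|_{Rd}=D^{-1/4}\|\Psi_0\|_d .$$

Put $\mu=(\mathrm{Tr}\,\rho_c^2)^{1/4}$. By (5) and the triangle inequality,

$$D^{1/4}(\mu-\sqrt\varepsilon)-\sqrt\varepsilon\le\|\Psi\|_{ROG}=\|\Psi\|_{Rd}\le D^{-1/4}(\mu+\sqrt\varepsilon)+\sqrt\varepsilon ,$$

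which rearranges to

$$\varepsilon\ge\left(\frac{D^{1/4}-1}{D^{1/4}+1}\right)^{2}\sqrt{\mathrm{Tr}\,\rho_c^2}. \tag{6}$$

The right side is positive for $D\ge2$, whatever the energy and the number of modes. This proves the second half of (D).

Removing the mean fields of the inputs leaves $S(c)$ unchanged, and $c$ then holds at most $nN$ photons. Thermal states maximize entropy at fixed energy, so

$$S(c)\le n\ln[e(N+1)]. \tag{7}$$

Since $\mathrm{Tr}\,\rho_c^2\ge e^{-S(c)}$, equation (6) with $D=2$ and $n=1$ gives the lower bound in (3).

### 2.2. Comb signals

We next make the beamsplitter add and subtract integers, by splitting each position into an integer and a remainder, as in [6, 9]. Let $\tau(s)=2\cos2\pi s$ for $|s|\le1/4$, and zero elsewhere. For $x\in\mathbb Z$, let $|x\rangle$ have wavefunction $\ell^{-1/2}\tau(s/\ell-x)$. These states are orthonormal.

Write $u=\sqrt2\,s_c/\ell$ and $v=\sqrt2\,s_d/\ell$ for the scaled output positions. The input $|x\rangle|y\rangle$ gives an output wavefunction proportional to

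$$T\big(u-(x-y),\,v-(x+y)\big),\qquad T(u,v)=\tau\!\left(\tfrac{u+v}2\right)\tau\!\left(\tfrac{v-u}2\right).$$

The function $T$ vanishes unless $|u|,|v|<1/2$. The remainders of $u$ and $v$ are thus left in a fixed state and can be ignored. The integer parts evolve exactly by

$$W:\ |x\rangle_a|y\rangle_b\longmapsto|x-y\rangle_c|x+y\rangle_d . \tag{8}$$

Any state built from teeth with $|x|\le M$ has $\langle s^2\rangle\le\ell^2(M+\frac14)^2$ and $\langle p^2\rangle=4\pi^2/\ell^2$. With $\ell^2=2\pi/(M+\frac14)$, it has fewer than $8M$ photons for $M\ge1$.

Now represent a string $(x_1,\dots,x_k)$ with $|x_i|\le L$ by the integer $\sum_i x_i(4L+1)^{i-1}$. Its modulus is below $(4L+1)^k/4$, and sums and differences of two such integers involve no carries. One beamsplitter therefore realizes $k$ copies of (8), on digits in $[-L,L]$, with

$$N=2(4L+1)^k. \tag{9}$$

### 2.3. Modular comb signals

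We also need arithmetic modulo a large prime $q$. Put $\Delta^2=q^2\ln q$. For $j\in\mathbb F_q$ and $\kappa\in\{0,1\}$, define normalized states

$$|\bar j\rangle\propto\sum_{x\equiv j\ (q)}e^{-x^2/2\Delta^2}|x\rangle,\qquad |j;\kappa\rangle\propto\sum_{u\equiv j\ (q),\ u\equiv\kappa\ (2)}e^{-u^2/4\Delta^2}|u\rangle .$$

Each family is orthonormal. By Poisson summation, the squared norms before normalization are $\sqrt\pi\,\Delta/q$ and $\sqrt{\pi/2}\,\Delta/q$, with relative errors $O(e^{-\pi^2\Delta^2/2q^2})=O(q^{-4})$.

The map $(x,y)\mapsto(u,v)=(x-y,x+y)$ satisfies $x^2+y^2=(u^2+v^2)/2$. It sends the pairs with residues $(j,j')$ onto the pairs of equal parity with residues $(j-j',j+j')$. Hence

$$W|\bar j\rangle|\bar j'\rangle=\frac1{\sqrt2}\sum_{\kappa=0,1}|j-j';\kappa\rangle\,|j+j';\kappa\rangle+O(q^{-4}). \tag{10}$$

Both the main terms and the error terms are orthogonal for different $(j,j')$, so the estimate holds in operator norm. The parities $\kappa$ form a fixed Bell pair and can be ignored.

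Truncating $|\bar j\rangle$ at $|x|\le L=\lceil3q\ln q\rceil$ removes a weight $O(q^{-9})$, which preserves the estimate. Taking $k=5$ in (9), one beamsplitter thus realizes (8) on $\mathbb F_q^5$, with operator-norm error $O(q^{-4})$ and

$$N=O\big((q\ln q)^5\big). \tag{11}$$

### 2.4. Entropies of sums of fields

To bound the capacity we need bosonic forms of the sumset entropy inequalities [10]. Qudit forms of submodularity and of a related triangle inequality were proved by Goodarzi [11]. We adapt the data-processing method of Kontoyiannis and Madiman [12].

Take finitely many independent $n$-mode fields of finite energy, each represented by its vector of $2n$ quadratures. A real combination $X$ of them, with coefficient vector $\alpha\ne0$, defines the $n$-mode subsystem $X/|\alpha|$. Together with a second combination $Y$, whose coefficient vector $\beta$ is not parallel to $\alpha$, it spans a $2n$-mode subsystem. Denote the entropies of these subsystems by $S(X)$ and $S(X,Y)$, and define

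$$h(X)=S(X)+n\ln|\alpha|^2,\qquad h(X,Y)=S(X,Y)+n\ln\!\big[|\alpha|^2|\beta|^2-(\alpha\cdot\beta)^2\big],$$

and $h(X|Y)=h(X,Y)-h(Y)$. The quantity $h(X,Y)$ is unchanged by swapping its arguments, changing a sign, or adding one argument to the other. It equals $h(X)+h(Y)$ when $X$ and $Y$ involve disjoint sets of fields.

Now displace the subsystem so that $X\to X+z$ while $Y$ stays fixed, where $z$ is Gaussian with variance $t$ per component. Let $\alpha_\perp$ be the part of $\alpha$ orthogonal to $\beta$, and $U$ the normalized field along it. Then $U$ commutes with $Y$ and is displaced by $z/|\alpha_\perp|$.

We use Theorem 5 of De Palma and Trevisan [13]: if $U$ has finite energy and $Y$ finite entropy, Gaussian noise of variance $t$ on each quadrature of $U$ gives $S(U|Y)=n\ln(et)+o(1)$ as $t\to\infty$. The Holevo information about $z$ is therefore

$$n\ln\frac{et}{|\alpha_\perp|^2}+S(Y)-S(X,Y)+o(1)=n\ln(et)-h(X|Y)+o(1). \tag{12}$$

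The same holds with $Y$ absent.

Holevo information cannot grow when independent fields are appended or modes are discarded. Discarding everything but $X$ gives $h(X|Y)\le h(X)$, that is, $h(X,Y)\le h(X)+h(Y)$ for any pair (compare [14]). For independent $X,Y,Z$, the same principle gives

$$h(X)\le h(X+Z), \tag{13}$$

$$h(X|X+Y)\le h(X|X+Y+Z),\qquad h(Y)\le h(Y-X\,|\,Z-X). \tag{14}$$

In (13) we displace $X$ and append $Z$. In the first inequality of (14) we displace $X$ and $Y$ oppositely and append $Z$. In the second we displace $Y$ and append $X$ and $Z$. Each time we keep only the subsystem named on the right.

Expanding the first inequality of (14) gives submodularity,

$$h(X+Y+Z)-h(Y+Z)\le h(X+Y)-h(Y). \tag{15}$$

Combining the second with $h(Y-X,Z-X)=h(Y-X,Z-Y)\le h(Y-X)+h(Z-Y)$ gives the Ruzsa triangle inequality,

$$h(Y)+h(Z-X)\le h(Y-X)+h(Z-Y). \tag{16}$$

## 3. Results

### 3.1. Symmetric inputs

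Suppose first that the local ancilla on beam 1 of the EPR pair is inversion symmetric. This covers vacuum, squeezed vacuum, Fock states and even or odd cat states. By (2), the channels to $c$ and $d$ coincide [4]. Applying the receiver's decoder to the lost beam then yields a mode $1'$ with the same correlations with mode 2 as mode 1 has.

Since $[x_1-x_2,\,p_{1'}+p_2]=-i$, the variances $V_-=V(x_1-x_2)$ and $V_+=V(p_1+p_2)$ obey $V_-V_+\ge1/4$, where shot noise is 1. No encoding can then give more than 3 dB of squeezing in both. The ancillas below are asymmetric and escape this limit.

### 3.2. Comb inputs: one qubit

We work in $\mathbb F_q^5$. Let $\gamma(t)=(1,t,t^2)$ and $\dot\gamma(t)=(0,1,2t)$. For $t\ne t'$,

$$\det[\gamma(t),\dot\gamma(t),\gamma(t')]=(t-t')^2\ne0, \tag{17}$$

$$\dot\gamma(t)+\dot\gamma(t')=g\,[\gamma(t)-\gamma(t')],\qquad g=\frac2{t-t'} . \tag{18}$$

For $j\in\{0,\pm1\}$, define the orthonormal states

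$$|\phi_j\rangle=\frac1q\sum_{t,\lambda\in\mathbb F_q}\big|\,t,\ t^2,\ \lambda\gamma(t)+j\dot\gamma(t)\big\rangle . \tag{19}$$

The ancilla is $\phi_0$, and the qubit is encoded in $\phi_{\pm1}$. The first two coordinates lie on a parabola, the classical example of a Sidon set.

By (8), the output for the signal $\phi_j$ is $q^{-2}\sum_\omega|u_j(\omega)\rangle_c|v_j(\omega)\rangle_d$, where $\omega=(t,t',\lambda,\lambda')$ and

$$u_j=\big(t-t',\ t^2-t'^2,\ \lambda\gamma(t)-\lambda'\gamma(t')+j\dot\gamma(t)\big),$$

$$v_j=\big(t+t',\ t^2+t'^2,\ \lambda\gamma(t)+\lambda'\gamma(t')+j\dot\gamma(t)\big).$$

Let $\Omega$ be the set of $\omega$ with $t\ne t'$. It carries weight $1-1/q$, and the receiver recognizes it from the first coordinate of $u_j$. On $\Omega$, the first two coordinates determine $t$ and $t'$. By (17), the other three then determine $\lambda$, $\lambda'$ and $j$.

The lost beam, in contrast, cannot tell the two code states apart on $\Omega$. The map

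$$P(t,t',\lambda,\lambda')=(t',\,t,\,\lambda'+g,\,\lambda-g)$$

permutes $\Omega$, and (18) shows that $v_{-1}(\omega)=v_{+1}(P\omega)$.

For $\omega\in\Omega$, let the receiver apply the isometry

$$|u_{+1}(\omega)\rangle\mapsto|{+1}\rangle|\omega\rangle,\qquad |u_{-1}(\omega)\rangle\mapsto|{-1}\rangle|P\omega\rangle ,$$

and flag every other input as a failure. The unflagged part of the output is

$$|j\rangle\otimes q^{-2}\sum_{\omega\in\Omega}|\omega\rangle\,|v_{+1}(\omega)\rangle_d . \tag{20}$$

The second factor does not depend on $j$. Every superposition is therefore recovered, with probability $1-1/q$.

Section 2.3 turns this into a single-mode optical scheme with $\varepsilon\le1/q+O(q^{-4})$. By (11) and Bertrand's postulate, $N$ photons allow a prime $q$ of order $N^{1/5}/\ln N$. This completes the proof of (A).

### 3.3. Comb inputs: many levels and two-mode squeezing

Let $X$ and $Y$ now be independent random integers in $[0,L]$. In (8), use the ancilla $\sum_y\sqrt{\Pr(Y=y)}\,|y\rangle$, and send $|x\rangle$ with probability $\Pr(X=x)$. For each $x$ the output is in Schmidt form, so $\rho_c$ and $\rho_d$ are diagonal. The coherent information, in bits, is then a difference of Shannon entropies,

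$$I=H(X-Y)-H(X+Y). \tag{21}$$

Such differences are known to be unbounded [15]. We need one that is large compared with $\log_2L$.

Take two independent bits, each equal to 1 with probability $1/16$. Their difference has distribution $(15,226,15)/256$ and entropy $H_->0.638$. Their sum has distribution $(225,30,1)/256$ and entropy $H_+<0.558$. Hence $(H_--H_+)/H_->1/8$.

Let $\mathbf x$ and $\mathbf y$ be independent strings of $m$ such bits. Fix a small $\delta>0$ and put $M=\lceil2^{m(H_-+\delta)}\rceil$. Define $X=\mathbf w\cdot\mathbf x$ and $Y=\mathbf w\cdot\mathbf y$, with weights $\mathbf w\in\{1,\dots,M\}^m$, so that $L=mM$. For any weights, $H(X+Y)\le mH_+$.

For uniformly random weights, two distinct integer strings have the same weighted sum with probability at most $1/M$. With probability $1-o(1)$, the string $\mathbf x-\mathbf y$ lies in a typical set of size at most $2^{m(H_-+\delta/2)}$. By the union bound, some choice of $\mathbf w$ lets $X-Y$ determine $\mathbf x-\mathbf y$ with error probability $o(1)$. Fano's inequality then gives $H(X-Y)\ge mH_--o(m)$. We can therefore fix $\delta$, $m$ and $\mathbf w$ such that

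$$I>\tfrac18\log_2(4L+1). \tag{22}$$

Equation (8) with this ancilla is a fixed finite-dimensional channel. The quantum coding theorem [16] states that, for any $I'<I$, a subspace of dimension at least $2^{kI'}$ can be sent through $k$ copies with worst-case fidelity tending to 1. The entanglement fidelity of each of its subspaces then also tends to 1, uniformly [17].

Choose $I'$ between the two sides of (22). Let $k$ be the largest integer with $2(4L+1)^k\le N$. By (9), the $k$ copies fit in one optical mode, and $2^{kI'}\ge N^{1/8}$ for large $N$. This proves the single-use statement in (B). Since $n$ modes hold $nk$ copies, it also proves the lower bound in (4).

We can now restore the EPR pair. At each site, test whether the beam has fewer than $D$ photons, and replace it by vacuum if not. As $D\to\infty$, the variances $V_\pm$ of this truncated state tend to $e^{-2r}$.

Fix a large $D$ and send each truncated beam with the code above, using its own ancilla. Decode into the first $D$ Fock states. As $N\to\infty$, both $D$-level channels converge to the identity. Second moments are continuous on this finite-dimensional space, so the output variances converge to those of the truncated state. This proves (C). Unlike the scheme of [1, 2], the ancillas need not be matched to the state being sent.

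### 3.4. Arbitrary inputs

We turn to the upper bound in (4). Assume first that the ancilla $B$ is pure and that the signal $A$ is purified by $R$. The coherent information, in nats, is

$$I=S(c)-S(d)=h(A-B)-h(A+B).$$

Write $S_A=S(A)$ and $\delta=h(A+B)-S_A$, so that $h(A-B)=S_A+\delta+I$. The Araki-Lieb inequality gives $I\le S(cd)=S_A$.

Let $B_m$ be the sum of $m$ independent copies of the ancilla, and put $f(m)=h(B_m)$. Then $f(1)=0$. By (15), each copy added to $A$ raises $h$ by at most $\delta$. Together with (13), this gives

$$f(m)\le h(A+B_m)\le S_A+m\delta. \tag{23}$$

Apply (16) with $X=A$, $Y=-B_m$ and $Z$ a further copy of $B$:

$$f(m)+h(A-B)\le h(A+B_m)+f(m+1).$$

By (23), this implies $I\le(m-1)\delta+f(m+1)-f(m)$. Summing over $m=1,2,3$ and using (23) again,

$$3I\le3\delta+f(4)\le S_A+7\delta .$$

Consequently

$$7h(A-B)=(S_A+7\delta)+6S_A+7I\ge16I .$$

Since $h(A-B)=S(c)+n\ln2$, equation (7) yields

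$$I\le\tfrac{7}{16}\,n\ln[2e(N+1)]. \tag{24}$$

Here $N$ may be taken as the average of the signal and ancilla photon numbers per mode.

In general, decompose $\rho_{RA}$ and the ancilla into pure states. Coherent information is convex in the state, and the right side of (24) is concave in $N$, so (24) still holds. Data processing and the quantum Fano inequality give $I\ge(1-2\varepsilon)\ln D-\ln2$. Dividing by $n$ completes the proof of (B).

For comparison, the entropy power inequality, which underlies earlier bounds for such channels [18], amounts here essentially to $\delta\ge0$. That alone gives the coefficient $1/2$.

### 3.5. Other transmissivities

Finally, let $\theta=\eta/(1-\eta)=m_1/m_2$ in lowest terms, and $D=m_1m_2$. Up to a linear change of variables and a state-independent phase, the characteristic function of $|\varphi\rangle\langle\varphi'|$ is

$$\mathcal A_{\varphi\varphi'}(s,\nu)=\int\varphi(x+s)\,\overline{\varphi'(x)}\,e^{-2\pi i\nu x}\,dx .$$

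Take an ancilla with wavefunction proportional to $\psi(x/\sqrt\theta)$, and code states $\varphi_0,\dots,\varphi_{D-1}$. By (2), the lost beam is independent of the encoded state if

$$\mathcal A_{\varphi_j\varphi_{j'}}(s,\nu)\,\mathcal A_{\psi\psi}(s,\theta\nu)=\delta_{jj'}\,K(s,\nu) \tag{25}$$

for some function $K$. As the ancilla is pure, this is the Knill-Laflamme condition for exact recovery [19].

Fix a small $\zeta>0$. Let $\beta\neq0$ be smooth, real and supported in $(-\zeta,\zeta)$. Let $w\ne0$ be a Schwartz function whose Fourier transform is supported in $(-\zeta,\zeta)$. To each nonempty $D$-periodic set $\mathcal C\subset\mathbb Z/m_1$, associate

$$\varphi_{\mathcal C}(x)=w(x)\sum_{y\in\mathcal C}\beta(x-y).$$

This is a Schwartz function, so it has finite energy.

The integrand of $\mathcal A_{\varphi_{\mathcal C}\varphi_{\mathcal C'}}$ contains the factor $w(x+s)\overline{w(x)}$, whose spectrum lies in $(-2\zeta,2\zeta)$, and a $D$-periodic product of teeth. So $\mathcal A$ vanishes unless $s$ is within $2\zeta$ of a point of $\mathcal C-\mathcal C'$ and $\nu$ is within $2\zeta$ of some $k/D$, with $k$ an integer.

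Suppose that $\mathcal C=\mathcal C'$ and that the point near $s$ lies in $D\mathbb Z$. Expanding the periodic factor in a Fourier series shows that $\mathcal A$ then equals a factor independent of $\mathcal C$ times

$$\sum_{y\in\mathcal C\bmod D}e^{-2\pi iky/D}. \tag{26}$$

We build $\varphi_j$ from $\mathcal C_j=j+D\mathbb Z$, and $\psi$ from

$$\mathcal C_*=\{\,l\,m_2/m_1:\ 0\le l<m_1\}+D\mathbb Z .$$

Consider a point $(s,\nu)$ where the left side of (25) is nonzero for some $j,j'$. For small $\zeta$, the sets $\mathcal C_j-\mathcal C_{j'}$ and $\mathcal C_*-\mathcal C_*$ must share the point near $s$. By coprimality, the only integers in $\mathcal C_*-\mathcal C_*$ are multiples of $D$. Hence $j=j'$, and (26) applies to both factors.

Next, $\nu$ is near some $k/D$ and $\theta\nu$ is near some $k'/D$. For small $\zeta$ this forces $m_1k=m_2k'$, so $k=m_2t$ and $k'=m_1t$ for an integer $t$. The sum (26) for the ancilla is

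$$\sum_{l=0}^{m_1-1}e^{-2\pi i\,tl/m_1},$$

which vanishes unless $m_1$ divides $t$. Thus $D$ divides $k$, and the sum (26) for the signal equals 1 for every $j$.

This establishes (25). At the origin, (25) also shows that the code states are orthogonal with equal norms. The proof of (D) is complete. Compared with [5], the states are normalizable and the number of levels rises from $m_2$ to $m_1m_2$.

In conclusion, restoring two-mode squeezing after 50% loss does not require entangled reservoirs. Local ancillas suffice, provided that they distinguish sums from differences, and they protect unknown states as well as EPR pairs. Among rational transmissivities, one half is the only value at which a qubit cannot be restored exactly. At that value the optimal error falls as a power of the photon number, and the capacity grows logarithmically. The exact exponent, between $1/5$ and $1/2$, and the exact capacity coefficient, between $1/8$ and $7/16$, remain open, as does exact finite-energy restoration at irrational $\eta$. These results are limits of principle: they assume ideal encoders and decoders and no loss beyond the beamsplitter, and the combs they use are far beyond present sources.

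## References

[1] S. Olivares and M. G. A. Paris, Phys. Rev. A **80**, 032329 (2009).

[2] R. Bloomer, M. Pysher and O. Pfister, arXiv:1007.2369.

[3] S. Karumanchi, S. Mancini, A. Winter and D. Yang, arXiv:1407.8160.

[4] L. Lami, M. B. Plenio, V. Giovannetti and A. S. Holevo, Phys. Rev. Lett. **125**, 110504 (2020).

[5] Z. Wang and L. Jiang, arXiv:2401.16781.

[6] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[7] E. Voss, B. Li, Z. Wang and L. Jiang, arXiv:2602.21549.

[8] H. Shi and Q. Zhuang, arXiv:2404.09441.

[9] G. Pantaleoni, B. Q. Baragiola and N. C. Menicucci, Phys. Rev. Lett. **125**, 040501 (2020).

[10] T. Tao, arXiv:0906.4387.

[11] M. M. Goodarzi, arXiv:2609.40211.

[12] I. Kontoyiannis and M. Madiman, arXiv:1206.0489.

[13] G. De Palma and D. Trevisan, arXiv:1706.00440.

[14] G. De Palma and D. Trevisan, arXiv:2105.05627.

[15] A. Lapidoth and G. Pete, Proc. IEEE 25th Convention of Electrical and Electronics Engineers in Israel (2008); E. Abbe, J. Li and M. Madiman, arXiv:1512.00135.

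[16] I. Devetak, IEEE Trans. Inf. Theory **51**, 44 (2005).

[17] H. Barnum, E. Knill and M. A. Nielsen, IEEE Trans. Inf. Theory **46**, 1317 (2000).

[18] Y. Lim, S. Lee, J. Kim and K. Jeong, Phys. Rev. A **99**, 052326 (2019).

[19] E. Knill and R. Laflamme, Phys. Rev. A **55**, 900 (1997).
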